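\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathcal F_n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Decomposition numbers for the periplectic Lie superalgebra $\mathfrak p(n)$ via determinants}
\author{Claude}
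\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Balagovic et al.\ which determines the composition factors of the thick and thin Kac modules over $\mathfrak p(n)$. We show that the class of an indecomposable projective module is a pure wedge, with one factor for each cap of a cap diagram. Both multiplicity formulas are expansions of this wedge, and the dimension of a Hom space between two such modules is, up to sign, a minor of the incidence matrix of a graph. The same argument shows that indecomposable projectives are multiplicity-free and that their translates are indecomposable or zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Among the classical Lie superalgebras in Kac's list \cite{K77}, the periplectic ones were the last to have their finite-dimensional irreducible characters computed. This was achieved by Balagovic, Daugherty, Entova-Aizenbud, Halacheva, Hennig, Im, Letzter, Norton, Serganova and Stroppel in \cite{B+}. An indecomposable projective $\mathfrak p(n)$-module $P(\lambda)$ has one filtration by \emph{thick} Kac modules and another by \emph{thin} Kac modules. The main theorem of that paper, \cite[Theorems 6.3.1 and 6.3.3]{B+}, lists the subquotients of both filtrations by means of solid and dashed arrows on the weight diagram of $\lambda$. By reciprocity it gives all decomposition numbers.

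The purpose of this paper is to give a simpler proof of this theorem (Theorem~\ref{thm:main} below). We record the thick multiplicities of a projective module $P$ as a vector $\Phi(P)$ in the $n$-th exterior power of a lattice with orthonormal basis $v_j$, $j\in\Z$. Comparing characters shows that the thin multiplicities are recorded by $T\Phi(P)$, where $Tv_j=v_j-v_{j-2}$. We then prove that
\begin{equation}\label{eq:intro}
\Phi(P(\lambda))=\pm\bigwedge_{(a,b)}(v_{a+1}+v_{a+3}+\dots+v_b),\qquad
T\Phi(P(\lambda))=\pm\bigwedge_{(a,b)}(v_b-v_{a-1}),
\end{equation}
where $(a,b)$ runs over the $n$ caps in the cap diagram of $\lambda$. As in \cite{B+}, projective modules are produced by translation functors. The rest of the argument changes in three ways.

\begin{enumerate}
\item In \cite{B+} the two filtrations are followed separately. Each needs an eigenvalue computation and a case analysis of how the arrows change under translation. Here the second formula in \eqref{eq:intro} follows from the first by telescoping. One eigenvalue computation suffices, and a translation involves at most two factors of the wedge (Lemma~\ref{lem:TL}).

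\item In \cite{B+} indecomposability comes from a study of how solid and dashed arrows interact. Here it comes from pairing two wedges as in \eqref{eq:intro}. The result is a determinant with at most one $1$ and at most one $-1$ in each row, so it is $0$ or $\pm1$ (Lemma~\ref{lem:det}).

\item The induction in \cite{B+} starts at $P(0)$, which is computed from the plethysms $\ext(\ext^2\mathbb C^n)$ and $\ext(S^2\mathbb C^n)$. We need only the leading term of one induced module (Proposition~\ref{prop:typical}).
\end{enumerate}

Two further theorems of \cite{B+} follow at once: $P(\lambda)$ is multiplicity-free (Theorem~\ref{thm:free}), and its translates are indecomposable or zero (Theorem~\ref{thm:transl}). Their original proofs rest on adjunctions between translation functors, the Temperley--Lieb relations and a double induction \cite[Sections 4.4, 4.5 and 7.2]{B+}. None of these is used here. We also obtain a determinantal character formula (Corollary~\ref{cor:char}). The prerequisites are the PBW theorem, Frobenius reciprocity, and the character formula, Pieri rule and Casimir eigenvalues for $\gl(n)$.

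The later work known to us builds on the results of \cite{B+}. Hwang and Kwon \cite{HK} invert the decomposition matrices using ribbon tilings. Entova-Aizenbud and Serganova \cite{ES} use cap diagrams for $\mathfrak p(n)$, analogous to those of \cite{BS}, and relate solid arrows to nested caps. Nehme \cite{N} describes the whole category and its translation functors by a Khovanov-type algebra of cap diagrams. We have not found the factorization \eqref{eq:intro}, or its use in bounding Hom spaces, in this literature.

\subsection{Acknowledgments}
Several ingredients are borrowed. For BGG reciprocity see \cite{C} and \cite[Section 3]{B+}. The operator $\Omega$, the translation functors and their action on an exterior power (Proposition~\ref{prop:transl}) come from \cite[Section 4]{B+}; see also \cite{Cou}. We include proofs of all that we use. Reaching every projective from a typical one by translation is Brundan's strategy for $\gl(m|n)$, \cite{Bru}. Lemma~\ref{lem:TL} is a form of the free fermion representation of the Temperley--Lieb algebra with loop value $0$, see \cite{KS,GRS}. Sums like those in Corollary~\ref{cor:expand} occur for electrical networks, through Lam's concordant sets \cite{Lam}, and were factored into pure wedges in that setting in \cite{BGGK}. A link between $\mathfrak p(n)$ and electrical algebras is developed in \cite{NS}. The unimodularity of incidence matrices goes back to Poincar\'e.

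\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes notation. Sections~\ref{sec:Kac} and~\ref{sec:transl} contain the representation theory, and Section~\ref{sec:comb} contains the linear algebra of the wedges \eqref{eq:intro}. The main theorem is stated and proved in Section~\ref{sec:main}. The further consequences are drawn in Section~\ref{sec:more}.

\section{The superalgebra \texorpdfstring{$\mathfrak p(n)$}{p(n)} and its modules}\label{sec:setup}

\subsection{The Lie superalgebra}
Let $V=V_{\bar0}\oplus V_{\bar1}=\mathbb C^{n|n}$, with even basis vectors indexed by $1,\dots,n$ and odd ones by $1',\dots,n'$. We write $p(r)$ for the parity of an index $r$, and $E_{rs}$ for the matrix units. The Lie superalgebra $\g=\mathfrak p(n)$ consists of the fixed points of the involutive automorphism
\[
\sigma\begin{pmatrix}A&B\\C&D\end{pmatrix}=\begin{pmatrix}-D^t&B^t\\-C^t&-A^t\end{pmatrix}
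\]
of $\gl(V)$. It is graded, $\g=\g_{-1}\oplus\g_0\oplus\g_1$, with $\g_0$, $\g_1$ and $\g_{-1}$ spanned respectively by
\[
A_{ij}=E_{ij}-E_{j'i'},\qquad B_{ij}=E_{ij'}+E_{ji'},\qquad C_{ij}=E_{i'j}-E_{j'i}.
\]
Thus $\g_0\cong\gl(n)$, with standard module $V_{\bar0}$ and dual module $V_{\bar1}$. The weights of $\g_1$ are $\varepsilon_i+\varepsilon_j$ for $i\le j$, and those of $\g_{-1}$ are $-\varepsilon_i-\varepsilon_j$ for $i<j$. The enveloping algebras of $\g_1$ and $\g_{-1}$ are the exterior algebras $\ext\g_1$ and $\ext\g_{-1}$. Their top exterior powers have weights $(n+1)\omega$ and $-(n-1)\omega$, where $\omega=\varepsilon_1+\dots+\varepsilon_n$.

\subsection{Modules and weights}
Let $\F$ be the category of finite-dimensional $\g$-modules on which $\g_0$ integrates to $GL(n)$. As in \cite[Section 6]{B+}, we do not distinguish a module from its parity shift, and $\Hom_\g$ includes both even and odd maps. A vector of weight $\mu$ is said to have \emph{degree} $|\mu|=\sum_i\mu_i$. So $\g_1$ raises degrees and $\g_{-1}$ lowers them.

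Let $\Lambda_n$ be the set of integral weights $\lambda$ with $\lambda_1\ge\dots\ge\lambda_n$, and let $V(\lambda)$ be the simple $\g_0$-module of highest weight $\lambda$. Put $\bar\lambda_i=\lambda_i+n-i$. The \emph{weight diagram} of $\lambda$ has a \emph{ball} at each of the positions $\bar\lambda_1>\dots>\bar\lambda_n$, and all other positions in $\Z$ are \emph{empty}. We identify a weight with its diagram, and call it \emph{typical} if no two balls are adjacent.

\section{Kac filtrations of projective modules}\label{sec:Kac}

\subsection{Kac modules}
The thick and thin Kac modules attached to $\lambda\in\Lambda_n$ are
\[
\Delta(\lambda)=\Ind_{\g_0\oplus\g_{-1}}^{\g}V(\lambda),\qquad
\nabla(\lambda)=\Coind_{\g_0\oplus\g_1}^{\g}V(\lambda).
\]
In both, the component of lowest degree is $V(\lambda)$. This component generates $\Delta(\lambda)$, which therefore has a unique simple quotient $L(\lambda)$. Every simple module arises in this way, since its lowest component is killed by $\g_{-1}$. By Frobenius reciprocity $L(\lambda)$ embeds in $\nabla(\lambda)$. Comparing lowest components gives
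\begin{equation}\label{eq:tri}
[\nabla(\mu):L(\lambda)]=\delta_{\lambda,\mu}\qquad\text{whenever }|\mu|\ge|\lambda|.
\end{equation}

\begin{lemma}\label{lem:coind}
For $\mu\in\Lambda_n$ and $\mu'=\mu+(n+1)\omega$ we have
\[
\Delta(\mu)\cong\Coind_{\g_0\oplus\g_{-1}}^{\g}V(\mu'),\qquad
\Ind_{\g_0\oplus\g_1}^{\g}V(\mu')\cong\nabla(\mu+2\omega).
\]
\end{lemma}

\begin{proof}
The projection of $\Delta(\mu)=\ext\g_1\otimes V(\mu)$ onto its highest component $V(\mu')$ is $(\g_0\oplus\g_{-1})$-linear, so it induces a map to the coinduced module. This map is injective, because every nonzero $\ext\g_1$-submodule of $\Delta(\mu)$ meets the highest component. The dimensions agree, so it is an isomorphism. For the second isomorphism, exchange $\g_1$ with $\g_{-1}$ and project onto the lowest component $V(\mu'-(n-1)\omega)$.
\end{proof}

\subsection{Reciprocity}
Every $M\in\F$ is a quotient of the projective module $\Ind_{\g_0}^\g M$. Hence $L(\lambda)$ has a projective cover $P(\lambda)$, and $\dim\Hom_\g(P(\lambda),M)=[M:L(\lambda)]$. A projective module is a summand of a module induced from $\g_0$, so it is free over each of the local algebras $\ext\g_1$ and $\ext\g_{-1}$.

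\begin{lemma}\label{lem:BGG}
A projective module $P$ has a filtration by thick Kac modules and a filtration by thin Kac modules. The multiplicities in any such filtrations are
\begin{align*}
(P:\Delta(\mu))&=[P/\g_1P:V(\mu)]=\dim\Hom_\g(P,\nabla(\mu)),\\
(P:\nabla(\mu+2\omega))&=[P/\g_{-1}P:V(\mu')]=\dim\Hom_\g(P,\Delta(\mu)).
\end{align*}
\end{lemma}

\begin{proof}
Let $M\in\F$ be nonzero and free over $\ext\g_1$, and choose a copy of some $V(\mu)$ in its lowest degree. This copy is killed by $\g_{-1}$ and injects into $M/\g_1M$. By Nakayama's lemma a basis of it extends to a $\ext\g_1$-basis of $M$. So it generates a submodule $\Delta(\mu)$ with free quotient, and by induction $M$ has a thick filtration. Any thick filtration splits over $\ext\g_1$, which gives the first equality. The second is Frobenius reciprocity. By Lemma~\ref{lem:coind}, the same argument with $\g_{-1}$ and the highest degree proves the thin case.
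\end{proof}

\subsection{Classes in an exterior power}
Give $\U=\Z[x^{\pm1}]$ the bilinear form for which the powers of $x$ are orthonormal. On $\ext^n\U$ we have the form
\[
\langle f_1\wedge\dots\wedge f_n,\;g_1\wedge\dots\wedge g_n\rangle=\det(\langle f_i,g_j\rangle),
\]
with orthonormal basis $u_\mu=x^{\bar\mu_1}\wedge\dots\wedge x^{\bar\mu_n}$, $\mu\in\Lambda_n$. We identify $f_1\wedge\dots\wedge f_n$ with the antisymmetric Laurent polynomial $\det(f_j(x_i))$.

Let $T:\U\to\U$ be multiplication by $1+x^{-2}$, and put $T(f_1\wedge\dots\wedge f_n)=Tf_1\wedge\dots\wedge Tf_n$. On $\ext^n\U$ this is multiplication by $\prod_i(1+x_i^{-2})$, so it is injective. For a projective module $P$ we set
\[
\Phi(P)=\sum_\mu(P:\Delta(\mu))\,u_\mu .
\]

\begin{proposition}\label{prop:hom}
For projective modules $P$ and $Q$ we have
\[
T\Phi(P)=\sum_\mu(P:\nabla(\mu+2\omega))\,u_\mu
\quad\text{and}\quad
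\dim\Hom_\g(P,Q)=\langle T\Phi(P),\Phi(Q)\rangle .
\]
\end{proposition}

\begin{proof}
Write $x_i=e^{\varepsilon_i}$. The PBW theorem and the Weyl character formula give
\begin{equation}\label{eq:char}
\ch\nabla(\mu+2\omega)=D\cdot u_\mu,\quad \ch\Delta(\mu)=D\cdot Tu_\mu,
\quad\text{where } D=\prod_ix_i^2\prod_{i<j}\frac{1+x_ix_j}{x_i-x_j}.
\end{equation}
Computing $\ch P$ from each of the two filtrations proves the first formula. Since $\Hom_\g(P,-)$ is exact, $\dim\Hom_\g(P,Q)=\sum_\mu\dim\Hom_\g(P,\Delta(\mu))\,(Q:\Delta(\mu))$. The second formula now follows from the first and Lemma~\ref{lem:BGG}.
\end{proof}

\section{Translation functors}\label{sec:transl}

\subsection{The operator \texorpdfstring{$\Omega$}{Omega}}
The tensor $\sum_{r,s}(-1)^{p(s)}E_{rs}\otimes E_{sr}$ is $\gl(V)$-invariant, since it acts on $V\otimes V$ as the super flip. Applying the $\g$-linear map $1+\sigma$ to its first factor gives an even $\g$-invariant tensor $\Omega=\Omega_A+\Omega_B+\Omega_C\in\g\otimes\gl(V)$, where
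\[
\Omega_A=\sum_{i,j}A_{ij}\otimes(E_{ji}+E_{i'j'}),\quad
\Omega_B=-\sum_{i,j}B_{ij}\otimes E_{j'i},\quad
\Omega_C=\sum_{i,j}C_{ij}\otimes E_{ji'} .
\]
For $M\in\F$ it acts on $M\otimes V$ as a $\g$-endomorphism. For $k\in\Z$, let $F_kM$ be its generalized eigenspace with eigenvalue $k+1$. Up to parity, $F_k$ is the functor $\Theta_{k+1}$ of \cite{B+}. If $P$ is projective, then so are $P\otimes V$ and its summand $F_kP$.

\subsection{The action on classes}
For $f\in\U$, let $\iota(f)$ be the contraction with $f$, that is, the odd derivation of $\ext\U$ which sends $g\in\U$ to $\langle f,g\rangle$. Define an operator on $\ext^n\U$ by
\[
\tau_k\xi=x^k\wedge\iota(x^{k-1}+x^{k+1})\xi .
\]
So $\tau_ku_\mu$ is the sum of the $u_\nu$ over all ways of obtaining $\nu$ from $\mu$ by moving a ball from $k-1$ or $k+1$ to an empty position $k$. No signs occur, as the order of the balls is unchanged.

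\begin{proposition}\label{prop:transl}
If $P$ is projective, then $\Phi(F_kP)=\tau_k\Phi(P)$.
\end{proposition}

\begin{proof}
Write $N=P\otimes V$ and $\overline M=M/\g_1M$. By Lemma~\ref{lem:BGG}, we have to find the generalized eigenspaces of $\Omega$ on $\overline N$ as $\g_0$-modules. The subspace $P\otimes V_{\bar0}$ is a $(\g_0\oplus\g_1)$-submodule of $N$, and the quotient $P\otimes V_{\bar1}$ is free over $\ext\g_1$. Hence there is an exact sequence
\[
0\to\overline P\otimes V_{\bar0}\to\overline N\to\overline P\otimes V_{\bar1}\to0 .
\]
The operator $\Omega_C$ kills $P\otimes V_{\bar0}$ and has image in $P\otimes V_{\bar0}$. The operator $B_{ij}\otimes1+1\otimes B_{ij}$ has image in $\g_1N$, so modulo $\g_1N$ we have
\[
\Omega_B\equiv1\otimes\sum_{i,j}B_{ij}E_{j'i}=(n+1)\Big(1\otimes\sum_iE_{ii}\Big).
\]
Put $K=\sum_{i,j}A_{ij}\otimes A_{ji}$. We conclude that $\Omega$ preserves $\overline P\otimes V_{\bar0}$ and acts there as $K+n+1$, and that it acts on the quotient $\overline P\otimes V_{\bar1}$ as $-K$.

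By the Pieri rule, $V(\mu)\otimes V_{\bar0}$ is the sum of the $V(\mu+\varepsilon_i)$ and $V(\mu)\otimes V_{\bar1}$ is the sum of the $V(\mu-\varepsilon_i)$, with nondominant weights omitted. The Casimir element $\sum A_{ij}A_{ji}$ acts on $V(\mu)$ by $\chi(\mu)=\sum_i\mu_i(\mu_i+n+1-2i)$, and on $V$ by $n$. So $K$ acts on $V(\mu\pm\varepsilon_i)$ by $\frac12(\chi(\mu\pm\varepsilon_i)-\chi(\mu)-n)$. This is $\bar\mu_i-n+1$ for the upper sign and $-\bar\mu_i$ for the lower sign. The corresponding eigenvalues of $\Omega$ are $\bar\mu_i+2$ and $\bar\mu_i$. In both cases the eigenvalue is $k+1$, where $k=\bar\mu_i\pm1$ is the new position of the ball.
\end{proof}

\subsection{Typical weights}
The starting point of our construction is known from Kac's theory of typical modules, see \cite{K78} and \cite[Section 3.4]{B+}. It also has a quick direct proof.

\begin{proposition}\label{prop:typical}
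If $\lambda$ is typical, there is a projective module $Q$ with $\Phi(Q)=u_\lambda$.
\end{proposition}

\begin{proof}
Take $\nu=m\omega$ with $m<\lambda_n$, so that $V(\nu)$ is one-dimensional, and let $I=\Ind_{\g_0}^\g V(\nu)$. Then $I/\g_1I\cong\ext\g_{-1}\otimes V(\nu)$. So $u_\nu$ has coefficient $1$ in $\Phi(I)$, and every term $u_\mu$ of $\Phi(I)$ satisfies $\mu_i\le\nu_i$ for all $i$.

We translate $I$ in $n$ rounds. In round $r$ we apply $F_k$ for $k=\bar\nu_r+1,\dots,\bar\lambda_r$, in this order. We claim that round $r$ kills the remaining terms with $\mu_r<\nu_r$, and carries the $r$-th ball from the right to $\bar\lambda_r$ in the others. Indeed, at the start of the round the first $r-1$ balls lie at $\bar\lambda_1,\dots,\bar\lambda_{r-1}$. These positions are at least $\bar\lambda_r+2$, so no $\tau_k$ of this round involves them. The other balls lie at positions at most $\bar\nu_r$. Hence the first functor kills a term unless its $r$-th ball is at $\bar\nu_r$, and in that case each functor pushes this ball one step to the right. After round $n$ only the term $u_\nu$ has survived, and it has become $u_\lambda$.
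\end{proof}

\section{Combinatorics: arrows, caps and wedges}\label{sec:comb}

\subsection{Arrows and caps}
Fix $\lambda\in\Lambda_n$. Read each empty position as an opening bracket and each ball as a closing bracket. Call a nonempty finite interval of $\Z$ \emph{balanced} if it is a correctly bracketed word. The partial sum conditions which define the arrows in \cite[Section 6.2]{B+} say exactly that an interval is balanced, so the definition given there reads as follows.

\begin{definition}
There is a \emph{solid arrow} from a ball $i$ to a position $j<i$ if $[j,i-1]$ is balanced. There is a \emph{dashed arrow} from an empty position $j$ to a position $i>j$ if $[j+1,i]$ is balanced. The set $\blacktriangle(\lambda)$ consists of the weights obtained from $\lambda$ by sliding some of the balls, possibly none, each along one solid arrow. The set $\blacktriangledown(\lambda)$ consists of the weights obtained by sliding some of the balls, possibly none, backwards along dashed arrows to distinct positions.
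\end{definition}

Matching brackets pairs each ball $b$ with an empty position $a<b$. We call $(a,b)$ a \emph{cap} of $\lambda$ and draw it as an arc above the line. Positions which are not ends of caps are \emph{free}. The $n$ caps are disjoint, and no free position lies under a cap; in particular $b-a$ is odd. Conversely, any $n$ arcs with these two properties are the caps of the weight whose balls are their right ends. The \emph{children} of a cap are the caps immediately beneath it.

For a cap $c=(a,b)$, let $R_c$ consist of $b$ and the left ends of the children of $c$. A cap has at most one parent, so the sets $R_c$ are pairwise disjoint.

\begin{lemma}\label{lem:arrows}
Let $c=(a,b)$ be a cap of $\lambda$.
\begin{enumerate}[\rm 1.)]
\item The targets of the solid arrows from $b$ are the elements of $R_c\setminus\{b\}$.
\item Exactly one dashed arrow ends at $b$. Its source $s(b)$ equals $a-1$ if $a-1$ is empty, and equals $s(a-1)$ if $a-1$ is a ball.
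\end{enumerate}
\end{lemma}

\begin{proof}
The balanced intervals are the concatenations of intervals spanned by caps. Building such a concatenation leftwards from $b-1$, we run through the children of $c$ and cannot pass the empty position $a$. This proves the first claim. Building one leftwards from $b$, we start with $[a,b]$ and can continue exactly as long as the next position is a ball. The source of a dashed arrow is empty, so it is the position at which this process stops.
\end{proof}

\subsection{The wedge of a cap diagram}
Put $v_j=(-1)^{\lfloor j/2\rfloor}x^j$. The $v_j$ form an orthonormal basis of $\U$, and $Tv_j=v_j-v_{j-2}$. We also write $\alpha_j=v_j-v_{j-1}$ and $v_R=\sum_{j\in R}v_j$. For a cap $c=(a,b)$ set
\[
w_c=v_{a+1}+v_{a+3}+\dots+v_b,\qquad\text{so that}\qquad Tw_c=v_b-v_{a-1}.
\]
Define $p_\lambda=\bigwedge_cw_c\in\ext^n\U$. Here and below, wedges are taken over the caps $c=(a,b)$ of $\lambda$ in decreasing order of $b$.

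\begin{lemma}\label{lem:forms}
We have
\[
p_\lambda=\bigwedge_cv_{R_c}\qquad\text{and}\qquad
Tp_\lambda=\bigwedge_{(a,b)}(v_b-v_{s(b)})=\bigwedge_{(a,b)}(\alpha_a+\alpha_b).
\]
\end{lemma}

\begin{proof}
A wedge is unchanged by a unitriangular change of its factors. Let $c=(a,b)$. The positions in $[a,b]$ with the parity of $b$ are the elements of $R_c$, together with the positions of that parity in the intervals spanned by the grandchildren of $c$. The right ends of the grandchildren also have that parity. Hence
\[
w_c=v_{R_c}+\sum_{d\text{ grandchild of }c}w_d,
\]
which gives the first formula. By Lemma~\ref{lem:arrows}, $v_b-v_{s(b)}$ equals $Tw_c$ if $a-1$ is empty, and equals $Tw_c+(v_{a-1}-v_{s(a-1)})$ otherwise. This gives the second formula. The third follows from
\[
Tw_c=\alpha_a+\alpha_{a+1}+\dots+\alpha_b=(\alpha_a+\alpha_b)+\sum_{d\text{ child of }c}Tw_d.\qedhere
\]
\end{proof}

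\begin{corollary}\label{cor:expand}
For suitable signs, $p_\lambda=\sum_{\mu\in\blacktriangle(\lambda)}\pm u_\mu$ and $Tp_\lambda=\sum_{\mu\in\blacktriangledown(\lambda)}\pm u_\mu$.
\end{corollary}

\begin{proof}
To expand $\bigwedge v_{R_c}$ we choose one position from each $R_c$. By Lemma~\ref{lem:arrows} these choices give the elements of $\blacktriangle(\lambda)$, and each occurs once because the $R_c$ are disjoint. To expand $\bigwedge(v_b-v_{s(b)})$ we choose a set of balls $b$ to be replaced by $s(b)$. The term is nonzero exactly when the chosen $s(b)$ are distinct. The resulting weight determines the chosen set, since all $s(b)$ are empty in $\lambda$.
\end{proof}

\begin{example}
Let $\lambda=(1,1,0,0)$, with balls at $4,3,1,0$. Its caps are $(-3,4)$, $(2,3)$, $(-2,1)$ and $(-1,0)$, and
\begin{align*}
p_\lambda&=(v_4+v_2+v_{-2})\wedge v_3\wedge(v_1+v_{-1})\wedge v_0,\\
Tp_\lambda&=(v_4-v_{-4})\wedge(v_3-v_{-3})\wedge(v_1-v_{-3})\wedge(v_0-v_{-2}).
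\end{align*}
So $\blacktriangle(\lambda)$ has $6$ elements and $\blacktriangledown(\lambda)$ has $12$.
\end{example}

\begin{lemma}\label{lem:det}
For all $\lambda,\nu\in\Lambda_n$ we have $\langle Tp_\lambda,p_\nu\rangle\in\{0,1,-1\}$.
\end{lemma}

\begin{proof}
The pairing is the determinant of the matrix $(\langle v_b-v_{a-1},v_{R_d}\rangle)$, with rows indexed by the caps $(a,b)$ of $\lambda$ and columns by the caps $d$ of $\nu$. The sets $R_d$ are disjoint. So each row has at most one entry $1$, at most one entry $-1$, and zeros elsewhere. Any square matrix of this kind has determinant $0$ or $\pm1$. Indeed, if some row has exactly one nonzero entry, we expand along it and use induction. Otherwise every row sums to zero, and the matrix is singular.
\end{proof}

\subsection{Translation in terms of caps}
For $k\in\Z$ we define a weight $e_k\lambda$ by changing the caps of $\lambda$ as follows.
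\begin{enumerate}[i.)]
\item If $k-1$ and $k$ lie on two different caps, with other ends $y$ and $z$, replace these caps by $(k-1,k)$ and a cap joining $y$ and $z$.
\item If exactly one of $k-1$ and $k$ lies on a cap, replace that cap by $(k-1,k)$.
\item If both positions are free, or if $(k-1,k)$ is a cap, then $e_k\lambda$ is undefined.
\end{enumerate}
To see that the result in i.) and ii.) is a cap diagram, draw a vertical ray upwards from each free position. The operation joins the two curves ending at $k-1$ and $k$, lifts the joined curve off the line, and puts a small cap beneath it. All curves remain disjoint.

Looking at the right ends of the caps, we see that
\begin{equation}\label{eq:move}
\text{if $k-1$ is a ball and $k$ is empty, then $e_k$ moves this ball to $k$ and fixes the others.}
\end{equation}

\begin{lemma}\label{lem:TL}
We have $\tau_kp_\lambda=\pm p_{e_k\lambda}$ if $e_k\lambda$ is defined, and $\tau_kp_\lambda=0$ otherwise.
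\end{lemma}

\begin{proof}
It suffices to check this after applying the injective map $T$. Put $\iota=\iota(v_{k-1})$. We have $Tv_k=\alpha_{k-1}+\alpha_k$, and $\langle x^{k-1}+x^{k+1},f\rangle=\langle x^{k-1},Tf\rangle$ for all $f\in\U$. With Lemma~\ref{lem:forms} this gives
\[
T\tau_kp_\lambda=\pm(\alpha_{k-1}+\alpha_k)\wedge\iota\Big(\bigwedge_{(a,b)}(\alpha_a+\alpha_b)\Big).
\]
Now $\iota\alpha_{k-1}=1$, $\iota\alpha_k=-1$, and $\iota$ kills all other $\alpha_j$. In case iii.) it kills every factor. In case ii.) it deletes, up to sign, the factor of the cap being replaced. In case i.) it kills all factors but two, and
\[
\iota\big((\alpha_y+\alpha_{k-1})\wedge(\alpha_k+\alpha_z)\big)=(\alpha_y+\alpha_z)+(\alpha_{k-1}+\alpha_k).
\]
The last summand disappears on wedging with $\alpha_{k-1}+\alpha_k$. So in cases i.) and ii.) we obtain $\pm Tp_{e_k\lambda}$, again by Lemma~\ref{lem:forms}.
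\end{proof}

\section{The decomposition numbers}\label{sec:main}

\subsection{The class of \texorpdfstring{$P(\lambda)$}{P(lambda)}}

\begin{proposition}\label{prop:class}
Let $\lambda\in\Lambda_n$. A projective module $Q$ satisfies $\Phi(Q)=\pm p_\lambda$ if and only if $Q\cong P(\lambda)$.
\end{proposition}

\begin{proof}
Suppose that $\Phi(Q)=\pm p_\lambda$. Then $Q\neq0$, and Proposition~\ref{prop:hom} and Lemma~\ref{lem:det} give
\[
\dim\Hom_\g(Q,Q)=\langle Tp_\lambda,p_\lambda\rangle\le1 .
\]
So $Q$ is indecomposable, say $Q\cong P(\eta)$. By Lemma~\ref{lem:BGG} and \eqref{eq:tri}, $u_\eta$ is the only term $u_\mu$ of $\Phi(Q)$ with $|\mu|$ maximal. By Corollary~\ref{cor:expand} this term is $u_\lambda$, since solid arrows point to the left. Hence $\eta=\lambda$.

It remains to show that such a $Q$ exists. Let $\nu$ be the typical weight with $\nu_i=\lambda_i-i$. All its caps have the form $(b-1,b)$, so $p_\nu=\pm u_\nu$. By Proposition~\ref{prop:typical} there is a projective module of class $\pm p_\nu$. We can pass from $\nu$ to $\lambda$ by repeatedly moving a ball one step to the right into an empty position, starting with the rightmost ball. By \eqref{eq:move} each step is some $e_k$. Apply the corresponding functors $F_k$. By Proposition~\ref{prop:transl} and Lemma~\ref{lem:TL}, the result is a projective module of class $\pm p_\lambda$.
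\end{proof}

\subsection{Multiplicity formulas}

\begin{theorem}[{\cite[Theorems 6.3.1 and 6.3.3]{B+}}]\label{thm:main}
For every $\lambda\in\Lambda_n$, the two Kac filtrations of $P(\lambda)$ give
\[
[P(\lambda)]=\sum_{\mu\in\blacktriangle(\lambda)}[\Delta(\mu)]
\qquad\text{and}\qquad
[P(\lambda)]=\sum_{\mu\in\blacktriangledown(\lambda)}[\nabla(\mu+2\omega)]
\]
in the Grothendieck group of $\F$ modulo parity shift. For every $\mu\in\Lambda_n$ we have
\[
[\nabla(\mu)]=\sum_{\lambda:\ \mu\in\blacktriangle(\lambda)}[L(\lambda)]
\qquad\text{and}\qquad
[\Delta(\mu)]=\sum_{\lambda:\ \mu\in\blacktriangledown(\lambda)}[L(\lambda)].
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:BGG} and Propositions~\ref{prop:hom} and~\ref{prop:class}, the nonnegative integers
\[
(P(\lambda):\Delta(\mu))=[\nabla(\mu):L(\lambda)]
\quad\text{and}\quad
(P(\lambda):\nabla(\mu+2\omega))=[\Delta(\mu):L(\lambda)]
\]
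are the absolute values of the coefficients of $u_\mu$ in $p_\lambda$ and in $Tp_\lambda$. These are given by Corollary~\ref{cor:expand}.
\end{proof}

\section{Further results on indecomposable projectives}\label{sec:more}

\subsection{Multiplicity-freeness}

\begin{theorem}[{\cite[Section 8.1]{B+}}]\label{thm:free}
For all $\lambda,\nu\in\Lambda_n$ we have $[P(\nu):L(\lambda)]\le1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:hom} and~\ref{prop:class}, this multiplicity is $\dim\Hom_\g(P(\lambda),P(\nu))=|\langle Tp_\lambda,p_\nu\rangle|$. Now apply Lemma~\ref{lem:det}.
\end{proof}

\begin{remark}
The determinant also decides when the multiplicity is $1$. Form a graph whose $n+1$ vertices are the sets $R_d$, for the caps $d$ of $\nu$, and the complement $R_\infty$ of their union in $\Z$. For each cap $(a,b)$ of $\lambda$, join the vertex containing $a-1$ to the vertex containing $b$. The matrix in Lemma~\ref{lem:det} is the incidence matrix of this graph with the column $R_\infty$ removed. Its kernel consists of the functions on the vertices which are constant on components and vanish at $R_\infty$. So $L(\lambda)$ occurs in $P(\nu)$ exactly when the graph is connected, that is, a tree.
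\end{remark}

\subsection{Translates and characters}

\begin{theorem}[{\cite[Section 7]{B+}}]\label{thm:transl}
We have $F_kP(\lambda)\cong P(e_k\lambda)$ if $e_k\lambda$ is defined, and $F_kP(\lambda)=0$ otherwise.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:transl} and~\ref{prop:class} and Lemma~\ref{lem:TL}, the projective module $F_kP(\lambda)$ has class $\pm p_{e_k\lambda}$ in the first case and class $0$ in the second. Apply Proposition~\ref{prop:class} once more.
\end{proof}

\begin{corollary}\label{cor:char}
Let $(a_j,b_j)$ be the cap of $\lambda$ with $b_j=\bar\lambda_j$, and put $h_j=(b_j-a_j+1)/2$. Then
\[
\ch P(\lambda)=\prod_{i<j}\frac{1+x_ix_j}{x_i-x_j}\cdot
\det\Big(x_i^{\,b_j+2}-(-1)^{h_j}x_i^{\,a_j+1}\Big)_{1\le i,j\le n}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:char} we have $\ch P(\lambda)=D\cdot T\Phi(P(\lambda))$. By Proposition~\ref{prop:class},
\[
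T\Phi(P(\lambda))=\pm\bigwedge_j\big(x^{b_j}-(-1)^{h_j}x^{a_j-1}\big).
\]
The sign is $+$, because $u_\lambda$ has coefficient $1$ in this wedge and multiplicities are nonnegative.
\end{proof}

\end{document}
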